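\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\un}[1]{\|#1\|_{2,u}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\WInn}{WInn}
\DeclareMathOperator{\AInn}{AInn}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Aperiodic automorphisms of separable $C^*$-algebras\\ modulo weakly inner automorphisms}
\author{Claude}
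\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be any separable unital $C^*$-algebra with a tracial state that generates the hyperfinite II$_1$ factor $R$. We first prove that every automorphism of $R$ is, up to an inner one, the extension of an asymptotically inner automorphism of $A$. If the trace is unique, this gives $\Aut(A)/\WInn(A)\cong\Out(R)$. The conjugacy theorem which Sato proved for certain projectionless algebras therefore holds for all such $A$, and for all countable amenable groups.

We then allow an arbitrary trace simplex. For nuclear $A$ we prove that strongly outer trace-fixing automorphisms exist and satisfy Sato's conjugacy theorem if and only if $A$ has uniform property $\Gamma$. Using the Segal conjecture, we construct a simple unital AH algebra on which such automorphisms exist but the conjugacy theorem fails.
\end{abstract}

\section{Introduction}
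By a theorem of Connes \cite{Co}, the aperiodic elements of $\Out(R)$ form one conjugacy class, where $R$ is the hyperfinite II$_1$ factor. Ocneanu \cite{Oc} extended this to actions of amenable groups. For a unital $C^*$-algebra $A$, let $\WInn(A)$ be the normal subgroup of automorphisms $\gamma$ which are inner in every tracial representation:
\[\pi_\tau\circ\gamma=\Ad W_\tau\circ\pi_\tau,\qquad W_\tau\in U(\pi_\tau(A)''),\quad \tau\in T(A).\]
Sato \cite[Theorem 2.6]{Sa1} treated certain simple monotracial inductive limits of dimension drop algebras. He proved that any two automorphisms which are aperiodic in $\Aut(A)/\WInn(A)$ satisfy
\begin{equation}\label{eq:S}
\alpha=\gamma\circ\sigma\circ\beta\circ\sigma^{-1},\qquad \gamma\in\WInn(A),\quad \sigma\text{ approximately inner}.
\end{equation}
Subsequent work, such as \cite{Sa2,MS}, aimed at cocycle conjugacy under regularity assumptions. It has culminated in Gardella's classification \cite{Ga2} of strongly outer amenable actions of groups with the Haagerup property on stably finite classifiable algebras. That paper includes an Ocneanu theorem for the uniform tracial completions of simple nuclear $\mathcal Z$-stable algebras \cite[Proposition 4.3]{Ga2}. Its conjugating map is an automorphism of the completion, and lifting it to $A$ as a cocycle conjugacy requires $KK^G$-theoretic conditions. We ask for which $A$ the relation (\ref{eq:S}) holds.

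Our first main result, Theorem \ref{thm:one}, says that for one trace generating $R$, separability is all that is needed. We assume neither simplicity, nuclearity, $\mathcal Z$-stability nor anything about $K$-theory. The automorphism $\sigma$ can be taken asymptotically inner, and $\Z$ can be replaced by any countable amenable group. We also determine the quotient group: for a unique trace, $\Aut(A)/\WInn(A)\cong\Out(R)$. All this comes from a lifting result, Proposition \ref{prop:lift}, which holds for every representation on a separable Hilbert space.

With many traces, one compares automorphisms that have the same action on $T(A)$ and are \emph{strongly outer}, meaning that no non-zero power is inner in any tracial representation. Our second main result, Theorem \ref{thm:two}, gives the exact range of the theorem among nuclear algebras. Strongly outer trace-fixing automorphisms exist, and any two of them satisfy (\ref{eq:S}), precisely when $A$ has uniform property $\Gamma$. In that case (\ref{eq:S}) holds for any two strongly outer automorphisms with the same action on $T(A)$. Uniform property $\Gamma$ is also equivalent to the tracial analogue of Sato's existence theorem \cite[Theorem 4.5]{Sa1}. For simple $\mathcal Z$-stable algebras, the conjugacy statement overlaps with \cite[Proposition 4.3]{Ga2}. The new points are the lift to $A$, the weaker hypotheses and the converse. Finally, Theorem \ref{thm:three} shows that (\ref{eq:S}) really fails for a simple AH algebra. We prove Theorem \ref{thm:two} for single automorphisms only, and in Theorem \ref{thm:three} the map $\sigma$ is required to be approximately inner, as it is in (\ref{eq:S}).

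Section 2 contains the lifting result and Theorem \ref{thm:one}. In Section 3 we establish a uniform Rohlin property and prove Theorem \ref{thm:two}. The example is constructed in Section 4.

We end with some notation. Throughout, $A$ is separable and unital, and $*$-homomorphisms are unital. We write $U(A)$ for the unitary group, $T(A)$ for the set of tracial states, $\pi_\tau$ for the GNS representation, and $\|a\|_{2,\tau}=\tau(a^*a)^{1/2}$. The group $\AInn(A)$ consists of the automorphisms $\lim_{t\to\infty}\Ad u_t$ (point-norm), where $u:[0,\infty)\to U(A)$ is continuous and $u_0=1$. A sequence $(h_n)$ in $A$ is \emph{norm central} if it is bounded and $\|[h_n,a]\|\to0$ for all $a\in A$. A bar denotes the extension of an automorphism to a weak closure or a completion.

\section{Asymptotically inner lifts and weakly outer conjugacy}
We begin with an intertwining lemma which will be used three times. We then lift approximately central unitaries from an arbitrary weak closure of $A$, and combine the two steps to obtain Theorem \ref{thm:one}.

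The first lemma is an abstract form of the arguments in \cite{EK,KOS}, in the spirit of Effros' theorem on orbits of Polish groups \cite{Ef}.

\begin{lemma}\label{lem:int}
Let a completely metrizable group $\cG$ act continuously on a metric space $X$, and let $\cG_0$ be a dense subgroup. Call $x\in X$ \emph{stable} if, whenever $f_n\in\cG_0$ and $f_nx\to x$, there are $g_n\to1$ in $\cG$ with $g_nx=f_nx$. If $x,y$ are stable and each lies in the closure of the orbit of the other, then $y\in\cG x$.
\end{lemma}
\begin{proof}
Let $Y$ be the common orbit closure. We take interiors in $Y$. For a neighbourhood $V$ of $1$, stability gives an open set $O\ni x$ with $O\cap\cG_0x\subset Vx$. As $\cG_0x$ is dense in $Y$, we get $x\in\operatorname{int}\overline{Vx}$. Let $B_n(g)$ be the open ball of radius $2^{-n}$ about $g$ for a complete metric on $\cG$. Translating, we see that $P_n(g)=\operatorname{int}\overline{B_n(g)x}$ contains $gx$. Likewise $Q_n(h)=\operatorname{int}\overline{B_n(h)y}$ contains $hy$.

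Put $g_0=1$ and choose $h_0$ with $h_0y\in P_0(g_0)$. Suppose $h_ny\in P_n(g_n)$. Since $Q_n(h_n)$ is a neighbourhood of $h_ny$, there is $g_{n+1}\in B_n(g_n)$ such that $g_{n+1}x$ lies in $Q_n(h_n)$ and within $2^{-n}$ of $h_ny$. Since $P_{n+1}(g_{n+1})$ is a neighbourhood of $g_{n+1}x$, there is $h_{n+1}\in B_n(h_n)$ with $h_{n+1}y\in P_{n+1}(g_{n+1})$. The limits $g=\lim g_n$ and $h=\lim h_n$ satisfy $gx=hy$.
\end{proof}

Let $\cP$ be the group of continuous paths $u:[0,\infty)\to U(A)$ such that $u_0=1$ and $\Ad u_t$ converges to an automorphism $\sigma_u$. The map $u\mapsto(u,\Ad u)$ identifies $\cP$ with a closed subgroup of
\[C([0,\infty),U(A))\times C([0,\infty],\Aut(A)),\]
where both factors carry the compact-open topology. Thus $\cP$ is completely metrizable, and $u\mapsto\sigma_u$ is a continuous homomorphism onto $\AInn(A)$. Truncation shows that the subgroup $\cP_0$ of eventually constant paths is dense.

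For a norm central self-adjoint sequence $(h_n)$, let $u^{(n)}$ equal $1$ on $[0,n]$, $e^{i(t-n)h_n}$ on $[n,n+1]$, and $e^{ih_n}$ afterwards. Then
\begin{equation}\label{eq:path}
u^{(n)}\to1\text{ in }\cP,\qquad \sigma_{u^{(n)}}=\Ad e^{ih_n}.
\end{equation}

\begin{lemma}\label{lem:pi}
Let $v$ be a partial isometry in a von Neumann algebra $Q$, and put $p=v^*v$. Then $v$ is a strong limit of elements $wp$ with $w\in U(Q)$.
\end{lemma}
\begin{proof}
Cutting by a central projection, we may assume that $p$ is finite or properly infinite. If $p$ is finite, then $1-p\sim1-vv^*$, so $v$ extends to a unitary. Otherwise there are projections $r_n\nearrow p$ with $p-r_n\sim p$. Both
\[1-r_n=(1-p)+(p-r_n)\quad\text{and}\quad 1-vr_nv^*=(1-vv^*)+v(p-r_n)v^*\]
are equivalent to $1$. Hence $vr_n$ extends to a unitary $w_n$, and $w_np\to v$ strongly.
\end{proof}

For tracial representations, the lifting of central sequences is known \cite{KR}. The following version requires no trace.

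\begin{lemma}\label{lem:central}
Let $M$ be a von Neumann algebra with separable predual, and let $\pi:A\to M$ be a $*$-homomorphism with weakly dense range. Suppose that $u_n\in U(M)$ and $[u_n,\pi(a)]\to0$ strongly for all $a\in A$. Then there is a norm central self-adjoint sequence $(h_n)$ in $A$ such that $\pi(e^{ih_n})-u_n\to0$ strongly.
\end{lemma}
\begin{proof}
Let $M$ act on $H$ with a separating vector $\xi$, so that $M'\xi$ is dense. Fix a finite set $F\subset A$ and $\varepsilon>0$. By a diagonal argument, it suffices to find, for all large $n$, a self-adjoint $k_n\in A$ with
\begin{equation}\label{eq:k}
\|k_n\|\le4,\qquad \|[k_n,a]\|<\varepsilon\quad(a\in F),\qquad \|(\pi(e^{ik_n})-u_n)\xi\|<\varepsilon.
\end{equation}
For this it is enough to show that the set of such $n$ belongs to every free ultrafilter $\omega$.

Let $\Pi$ be the coordinatewise representation of $D=\ell^\infty(\N,A)$ on the ultrapower $H_\omega\supset H$. Regard $A$ as the constant sequences in $D$, and set $N=\Pi(D)''$ and $Q=N\cap\Pi(A)'$. Kaplansky's density theorem, applied in each coordinate, shows that the unitary $U=(u_n)$ on $H_\omega$ belongs to $N$.

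Let $p\in N$ be the projection onto $\overline{N'\xi}$. The diagonal copy of $M'$ lies in $N'$, so $H\subset pH_\omega$. Hence $\Pi(a)N'\xi\subset N'H\subset pH_\omega$ for $a\in A$, which shows that $p\in Q$. The element $[U,\Pi(a)]$ of $N$ annihilates $\xi$, so $[U,\Pi(a)]p=0$. Thus $Up$ is a partial isometry in $Q$. By Lemma \ref{lem:pi} there is a self-adjoint $h\in Q$ with $\|h\|\le4$ and $\|(e^{ih}-U)\xi\|<\varepsilon$.

Identify $N$ with a direct summand of $D^{**}$. Then $h$, as an element of $D^{**}$, commutes with $A$. Choose a net of self-adjoint elements $k^\lambda\in D$, of norm at most $4$, converging $\sigma$-strongly to $h$ in $D^{**}$. For $a\in F$ the commutators $[k^\lambda,a]$ tend to $0$ weakly in $D$. By the Hahn--Banach theorem we may pass to convex combinations for which they tend to $0$ in norm. Since $\Pi(e^{ik^\lambda})\to e^{ih}$ strongly, some $k^\lambda=(k_n)$ satisfies (\ref{eq:k}) for $\omega$-almost all $n$.
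\end{proof}

\begin{proposition}\label{prop:lift}
Let $M$ be a von Neumann algebra with separable predual, and let $\pi_0,\pi_1:A\to M$ be $*$-homomorphisms with weakly dense ranges. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] Each of $\pi_0,\pi_1$ is a point-strong limit of unitary conjugates of the other.
\item[\rm(ii)] $\pi_1=\Ad W\circ\pi_0\circ\sigma$ for some $W\in U(M)$ and $\sigma\in\AInn(A)$.
\end{enumerate}
In {\rm(ii)}, $W$ can be chosen in any strong neighbourhood of $1$. In particular, every approximately inner automorphism of $M$ has the form $\Ad W\circ\overline\sigma$ with such $W$ and $\sigma$, where $\overline\sigma\circ\pi_0=\pi_0\circ\sigma$.
\end{proposition}
\begin{proof}
Clearly (ii) implies (i). Assume (i). Give $U(M)$ the strong topology. Let $\cG=U(M)\times\cP$ act on the metrizable space of $*$-homomorphisms $A\to M$, with the point-strong topology, by
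\[(W,u)\cdot\pi=\Ad W\circ\pi\circ\sigma_u^{-1}.\]
The orbit of $\pi$ under $\cG_0=U(M)\times\cP_0$ consists of its unitary conjugates.

We claim that $\pi$ is stable if it has weakly dense range. If $\Ad w_n\circ\pi\to\pi$, then
\[[w_n^*,\pi(a)]=w_n^*\bigl(\pi(a)-w_n\pi(a)w_n^*\bigr)\to0\quad\text{strongly}.\]
Lemma \ref{lem:central} gives a norm central $(h_n)$ such that $z_n=w_n\pi(e^{ih_n})\to1$ strongly. By (\ref{eq:path}), the elements $g_n=(z_n,u^{(n)})$ tend to $1$, and $g_n\cdot\pi=\Ad w_n\circ\pi$. This proves the claim, and Lemma \ref{lem:int} yields (ii).

To bring $W$ close to $1$, approximate it strongly by some $\pi_0(e^{ih})$ with $h=h^*\in A$, and replace $W,\sigma$ by $W\pi_0(e^{-ih})$ and $\Ad e^{ih}\circ\sigma$. Finally, if $\theta\in\Aut(M)$ is approximately inner, then $\pi_0$ and $\theta\circ\pi_0$ satisfy (i).
\end{proof}

For $\tau\in T(A)$, let $\Aut(A,\tau)$ be the group of $\tau$-preserving automorphisms, and let $\WInn(A,\tau)$ be the subgroup of those which are inner in $\pi_\tau$. When $\tau$ is the only trace, these are $\Aut(A)$ and $\WInn(A)$.

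\begin{theorem}\label{thm:one}
Let $A$ be a separable unital $C^*$-algebra, and let $\tau$ be a tracial state with $\pi_\tau(A)''\cong R$.
\begin{enumerate}
\item[\rm(i)] The natural map $\Aut(A,\tau)/\WInn(A,\tau)\to\Out(R)$ is an isomorphism, and every class contains an element of $\AInn(A)$.
\item[\rm(ii)] Let $\alpha,\beta:G\to\Aut(A,\tau)$ be actions of a countable amenable group with $\alpha_g,\beta_g\notin\WInn(A,\tau)$ for $g\ne1$. For any finite set $K\subset G$ and $\varepsilon>0$, there are $\sigma\in\AInn(A)$ and an $\overline\alpha$-cocycle $(W_g)$ in $R$ such that
\[\pi_\tau\circ\sigma\beta_g\sigma^{-1}=\Ad W_g\circ\pi_\tau\circ\alpha_g\quad(g\in G),\qquad \|W_g-1\|_{2,\tau}<\varepsilon\quad(g\in K).\]
\end{enumerate}
\end{theorem}
\begin{proof}
The map in (i) is injective by definition. All automorphisms of $R$ are approximately inner, so the rest of (i) follows from Proposition \ref{prop:lift}.

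In (ii), $\overline\alpha$ and $\overline\beta$ are outer actions on $R$. Ocneanu's theorem \cite{Oc} (see also \cite{Ma}) provides $\theta\in\Aut(R)$ and an $\overline\alpha$-cocycle $(u_g)$ such that $\theta\overline\beta_g\theta^{-1}=\Ad u_g\circ\overline\alpha_g$ for all $g$, and $\|u_g-1\|_{2,\tau}<\varepsilon/2$ for $g\in K$. Write $\theta=\Ad W\circ\overline\sigma$ with $\sigma\in\AInn(A)$ and $\|W-1\|_{2,\tau}<\varepsilon/4$. Then $W_g=W^*u_g\overline\alpha_g(W)$ is the required cocycle.
\end{proof}

For $G=\Z$ and a unique trace, (ii) gives (\ref{eq:S}) with $\gamma$ implemented by a unitary close to $1$. This contains \cite[Theorem 2.6]{Sa1}.

Proposition \ref{prop:lift} also applies without traces. The following statement is due to Powers \cite{Po} for UHF algebras, and to Futamura, Kataoka and Kishimoto \cite{FKK} for some further classes of nuclear algebras. Its analogue for irreducible representations is the theorem of \cite{KOS}.

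\begin{corollary}
Let $\pi_0,\pi_1$ be representations of $A$ on separable Hilbert spaces which have the same kernel and generate isomorphic injective factors of type {\rm III}. Then $\pi_1$ is quasi-equivalent to $\pi_0\circ\sigma$ for some $\sigma\in\AInn(A)$.
\end{corollary}
\begin{proof}
Identify both factors with $M$, which is a purely infinite simple $C^*$-algebra. By semidiscreteness and Arveson's extension theorem, the map $\pi_0(a)\mapsto\pi_1(a)$ is a point-weak limit of unital completely positive maps $M\to M$ that factor through matrix algebras. Each of these is a point-norm limit of maps $x\mapsto s^*xs$ with $s\in M$ an isometry \cite[Proposition 1.7]{KP}. So there is a net of isometries with $s_\lambda^*\pi_0(a)s_\lambda\to\pi_1(a)$ weakly for all $a$. Expanding the square shows that $\|\pi_0(a)s_\lambda\xi-s_\lambda\pi_1(a)\xi\|\to0$ for every vector $\xi$. By Lemma \ref{lem:pi} we may replace the isometries by unitaries. By symmetry, condition (i) of Proposition \ref{prop:lift} holds.
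\end{proof}

\section{The Rohlin property and uniform property $\Gamma$}
In this section $T(A)\neq\emptyset$, and all traces are treated at once. We first show that an approximately inner strongly outer automorphism forces uniform property $\Gamma$. We then show that this property gives Rohlin towers for every strongly outer automorphism.

Put $\un a=\sup_{\tau\in T(A)}\|a\|_{2,\tau}$, and let $A^\infty$ be the quotient of $\ell^\infty(\N,A)$ by the $\un\cdot$-null sequences. The Cauchy sequences form the uniform tracial completion $\cM\subset A^\infty$. We write $\iota:A\to\cM$ for the canonical map, and often omit it. Each $\pi_\tau$ extends to a map $\cM\to\pi_\tau(A)''$, and bounded sequences in $\cM$ also define elements of $A^\infty$.

Let $T_\infty$ be the set of limit traces $(a_n)\mapsto\lim_\omega\tau_n(a_n)$ on $A^\infty$. They define the norm $\un\cdot$ on $A^\infty$, and the unit balls of $\cM$ and $A^\infty$ are complete for it. Automorphisms of $A$ act on $A^\infty$ and permute $T_\infty$.

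We use two standard devices (see \cite{KR,CETWW}). By a \emph{diagonal argument}, countably many conditions which contractions in $A^\infty$ can satisfy approximately, uniformly over $T_\infty$, can be satisfied exactly. By \emph{reindexing}, that is, passing to a fast subsequence, commutation and trace identities relative to $A$ can be made to hold relative to any separable subalgebra of $A^\infty$.

The algebra $A$ has \emph{uniform property $\Gamma$} \cite{CETWW} if, for each $k$, there are projections $p_1,\dots,p_k\in A^\infty\cap A'$ with sum $1$ such that $\tau(ap_i)=\tau(a)/k$ for all $a\in A$ and $\tau\in T_\infty$. If $A$ is nuclear and has this property, the following facts are known.
\begin{enumerate}
\item[(a)] Suppose that $b_1,\dots,b_k\in A_+$ and $\min_i\tau(b_i)<\varepsilon$ for all $\tau\in T(A)$. Then there are projections $p_i\in A^\infty\cap A'$ with sum $1$ such that $\tau(b_ip_i)\le\varepsilon\tau(p_i)$ for all $\tau\in T_\infty$ \cite[Section 3]{CETWW}.
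\item[(b)] Each unitary of $A^\infty$, or of $A^\infty\cap A'$, is $e^{ih}$ for a self-adjoint $h$ in the same algebra \cite[Proposition 2.1]{CETW}. Each element of $A^\infty\cap A'$ has a norm central representative \cite[Section 4]{KR}.
\item[(c)] Two $*$-homomorphisms $A\to\cM$ which agree on all $\tau\in T(A)$ are approximately unitarily equivalent in $\un\cdot$ \cite{CETW}, \cite[Theorem D]{TC}.
\item[(d)] If $B$ is another such algebra, every affine homeomorphism $T(A)\to T(B)$ is induced by an isomorphism of the uniform tracial completions \cite[Theorem 9.13]{TC}.
\end{enumerate}
Moreover $\pi_\lambda(A)''\cong R$ for each extreme trace $\lambda$. Indeed, this factor is injective, and property $\Gamma$ excludes matrix algebras.

\begin{lemma}\label{lem:conv}
Suppose that $\sigma=\lim\Ad u_n$, with $u_n\in U(A)$, is strongly outer. Then $\sup_{\tau\in T(A)}|\tau(u_n)|\to0$, and $A$ has uniform property $\Gamma$.
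\end{lemma}
\begin{proof}
Let $u=(u_n)\in A^\infty$, $\tau\in T_\infty$ and $j\ne0$. Let $N$ be the weak closure of $A$ in $\pi_\tau(A^\infty)''$, and let $x$ be the image of $u^j$ under the trace-preserving expectation onto $N$. Then $xa=\sigma^j(a)x$ for $a\in A$, so $x^*x$ and $xx^*$ are central in $N$. Their supports are equivalent central projections, hence equal to a single projection $z$. If $z\ne0$, the polar part of $x$ implements $\sigma^j$ on $Nz$, which is the weak closure of $A$ for the trace $\tau(z\,\cdot)/\tau(z)$. This is impossible. Hence $x=0$, that is,
\[\tau(au^j)=0\qquad(a\in A,\ j\ne0,\ \tau\in T_\infty).\]
The first assertion follows.

The unitaries $v_m=u_m^*u$ asymptotically commute with $A$ as $m\to\infty$, and $v_m^j\in Au^j$. A diagonal argument gives a unitary $v\in A^\infty\cap A'$ with $\tau(av^j)=0$ for all $a$, $\tau$ and $j\ne0$. Thus $\tau(af(v))=\tau(a)\int_\T f$ for $f\in C(\T)$. By completeness, the functional calculus of $v$ extends to the indicator functions of $k$ equal arcs. These are the required projections.
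\end{proof}

\begin{proposition}\label{prop:ulift}
Let $A$ be nuclear with uniform property $\Gamma$, and let $\theta\in\Aut(\cM)$ fix every $\tau\in T(A)$. Then $\theta=\Ad W\circ\overline\sigma$ for some $W\in U(\cM)$ and $\sigma\in\AInn(A)$.
\end{proposition}
\begin{proof}
Use the action from the proof of Proposition \ref{prop:lift}, with $\cM$ and $\un\cdot$ in place of $M$ and the strong topology. By (c), each of $\iota$ and $\theta\iota$ lies in the orbit closure of the other. If $\Ad w_n\circ\theta\iota\to\theta\iota$, then $(\theta^{-1}(w_n^*))$ is a unitary of $A^\infty\cap A'$. By (b) there is a norm central self-adjoint $(h_n)$ with $w_n\theta(e^{ih_n})\to1$. As before, this shows that $\theta\iota$ is stable, and the same applies to $\iota$. Now apply Lemma \ref{lem:int}.
\end{proof}

In the next two lemmas, $A$ is nuclear with uniform property $\Gamma$, and $\alpha\in\Aut(A)$ is strongly outer.

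\begin{lemma}\label{lem:y}
There is a self-adjoint unitary $y\in A^\infty\cap A'$ such that
\[\tau(ay)=\tau(ay\alpha^j(y))=0\qquad(a\in A,\ j\ne0,\ \tau\in T_\infty).\]
\end{lemma}
\begin{proof}
Applying powers of $\alpha$ and taking adjoints, we see that it suffices to treat $j\ge1$. Fix a finite set $K\subset A$, $m\in\N$ and $\varepsilon>0$. Let $X$ be the extreme boundary of $T(A)$, and let $D$ be a countable dense set of self-adjoint contractions in $A$.

\emph{Step 1: one extreme trace.} Let $\lambda\in X$. We claim that there are $d_n\in D$ such that, for all $x\in A$,
\[\|[d_n,x]\|_{2,\lambda}\to0,\qquad\|1-d_n^2\|_{2,\lambda}\to0,\qquad\lambda(xd_n)\to0,\]
and $\lambda(xd_n\alpha^j(d_n))\to0$ whenever $j\ge1$ and $\lambda\alpha^j=\lambda$.

If $\lambda$ has least period $p$, then $\alpha^p$ induces an aperiodic automorphism of $\pi_\lambda(A)''\cong R$. By \cite{Co} it is outer conjugate to the shift on $\overline\bigotimes_\Z M_2$. Take $\operatorname{diag}(1,-1)$ in the $n$-th factor and approximate it from $D$. The claim follows because inner automorphisms act trivially on central sequences, and central sequences of trace zero in a factor tend weakly to $0$. If $\lambda$ is not periodic, use the same sequence under any isomorphism with $\overline\bigotimes_\Z M_2$.

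\emph{Step 2: all extreme traces.} Given $\delta>0$, we find a Borel map $X\ni\lambda\mapsto y_\lambda\in D$ such that, for $a\in K$ and $1\le j\le m$,
\begin{equation}\label{eq:loc}
\|[y_\lambda,a]\|_{2,\lambda}<\delta,\qquad\|1-y_\lambda^2\|_{2,\lambda}<\delta,\qquad|\lambda(ay_\lambda\alpha^j(y_{\lambda\alpha^j}))|<\delta.
\end{equation}
Label $\lambda$ by the first set in a countable base which contains $\lambda$ but none of the points $\lambda\alpha^j\neq\lambda$ with $|j|\le m$. This gives a Borel partition $X_1,X_2,\dots$ of $X$, in which two distinct points $\lambda,\lambda\alpha^j$ with $|j|\le m$ never lie in the same piece. We define $y_\lambda$ on these pieces in turn.

For $\lambda\in X_i$, only finitely many of the inequalities (\ref{eq:loc}) involve $y_\lambda$ and otherwise only values already defined. Apart from the first two kinds, each has one of the forms
\[|\lambda(xy_\lambda)|<\delta\ \text{ with $x\in A$ known},\qquad|\lambda(ay_\lambda\alpha^j(y_\lambda))|<\delta\ \text{ with }\lambda\alpha^j=\lambda.\]
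Here we use that $\lambda'(b\alpha^j(y_\lambda))=\lambda(\alpha^{-j}(b)y_\lambda)$ when $\lambda=\lambda'\alpha^j$. By Step 1 these inequalities have a common solution in $D$. Let $y_\lambda$ be the first one in a fixed enumeration.

\emph{Step 3: one arbitrary trace.} Let $\tau\in T(A)$, and put $\tau'=\frac13\sum_{j\in\Z}2^{-|j|}\tau\alpha^j$. Then $\tau\le3\tau'$, and $\alpha$ extends to $N=\pi_{\tau'}(A)''$. In the central decomposition of $N$ over $X$, the centre-valued trace is given by $E(a)(\lambda)=\lambda(a)$. The field $(y_\lambda)$ defines a self-adjoint contraction $\widetilde y\in N$. By (\ref{eq:loc}), the elements $[\widetilde y,a]$, $1-\widetilde y^2$ and $E(a\widetilde y\,\overline\alpha^j(\widetilde y))$ have $2$-norm at most $\delta$.

Take $\delta$ small, and apply Kaplansky's and Dixmier's theorems. We obtain a self-adjoint contraction $y_\tau\in A$, and convex combinations $x_{\tau,a,j}$ of $U(A)$-conjugates of $ay_\tau\alpha^j(y_\tau)$, such that $\tau(b_\tau)<\varepsilon$ for
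\[b_\tau=(1-y_\tau^2)^2+\sum_{a\in K}|[y_\tau,a]|^2+\sum_{a\in K}\sum_{j=1}^m|x_{\tau,a,j}|^2.\]

\emph{Step 4: all traces.} By compactness, finitely many of these elements, say $b_1,\dots,b_k$, satisfy the hypothesis of (a). Let $y_i$ and $x_{i,a,j}$ be the corresponding elements, and let $p_i$ be the projections from (a).

By property $\Gamma$ and reindexing, choose self-adjoint unitaries $w_1,\dots,w_k\in A^\infty$ successively as follows. Let $C_i$ be the $\alpha$-invariant $C^*$-algebra generated by $A$, $p_1,\dots,p_k$ and $w_1,\dots,w_{i-1}$. We require that $w_i$ commute with $C_i$ and that $\tau(cw_i)=0$ for $c\in C_i$ and $\tau\in T_\infty$. The translates $\alpha^j(w_i)$ then have the same two properties.

Put $y=\sum_ip_iw_iy_i$, a self-adjoint contraction. For $a\in K$ and $\tau\in T_\infty$ we have
\[\tau(ay)=0,\qquad\|[y,a]\|_{2,\tau}^2\le\varepsilon,\qquad\|1-y^2\|_{2,\tau}^2\le\varepsilon.\]
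Expand $\tau(ay\alpha^j(y))$ as a double sum over $i,i'$. A term with $i\ne i'$ vanishes, because the $w$ with the larger index occurs in it exactly once. The term with $i=i'$ is $\tau(ay_i\alpha^j(y_i)p_ic_i)$, where $c_i=w_i\alpha^j(p_iw_i)$ is a contraction commuting with $A$. This term therefore equals $\tau(x_{i,a,j}p_ic_i)$, whose modulus is at most
\[\tau(b_ip_i)^{1/2}\tau(p_i)^{1/2}\le\varepsilon^{1/2}\tau(p_i).\]
Hence $|\tau(ay\alpha^j(y))|\le\varepsilon^{1/2}$ for $1\le j\le m$. A diagonal argument finishes the proof.
\end{proof}

Gaussian limits of sums of commuting copies were used in \cite{OAI,Ga1} to prove equivariant $\mathcal Z$-stability. In the next lemma the same device embeds a Bernoulli shift. The passage from towers to coboundaries is that of \cite{Co}.

\begin{lemma}\label{lem:stab}
Every unitary $w\in A^\infty$ has the form $v\alpha(v^*)$ with $v\in U(A^\infty)$. If $w$ commutes with $A$, then $v$ can be chosen to commute with $A$.
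\end{lemma}
\begin{proof}
Reindex the element of Lemma \ref{lem:y} to obtain $y^{(1)},y^{(2)},\dots$ with the following properties. Write $y_j^{(r)}=\alpha^j(y^{(r)})$, and let $B_r$ be the $C^*$-algebra generated by $A$ and all $y_j^{(r')}$ with $r'<r$. Then $y_j^{(r)}$ commutes with $B_r$, and
\[\tau(by_j^{(r)})=0,\qquad\tau(by_j^{(r)}y_{j'}^{(r)})=\delta_{jj'}\tau(b)\qquad(b\in B_r,\ \tau\in T_\infty).\]
Put $V_n=\exp\bigl(in^{-1/2}\sum_{r\le n}y^{(r)}\bigr)$. For integers $j_1,\dots,j_l$ and $s_1,\dots,s_l$ we have
\[\prod_{q=1}^l\alpha^{j_q}(V_n)^{s_q}=x_1\cdots x_n,\qquad x_r=\prod_{q=1}^l\exp\bigl(in^{-1/2}s_qy_{j_q}^{(r)}\bigr).\]
Let $S=\sum_j\bigl(\sum_{q:j_q=j}s_q\bigr)^2$. Expansion to second order gives
\[\tau(bx_r)=\Bigl(1-\frac S{2n}\Bigr)\tau(b)+O(n^{-3/2}),\]
uniformly in $r$, in $\tau$, and in contractions $b\in B_r$. Therefore $\tau(x_1\cdots x_n)\to e^{-S/2}$ uniformly on $T_\infty$.

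A diagonal argument now yields a unitary $V\in A^\infty\cap A'$ with the following property. Under every limit trace, $(\alpha^j(V))_{j\in\Z}$ has the joint $*$-distribution of $(e^{ig_j})_{j\in\Z}$, where the $g_j$ are independent standard Gaussian variables. The limit traces form a faithful family, so the $\alpha^j(V)$ commute. Let $\nu$ be the law of $e^{ig_0}$. By completeness, the functional calculus extends to a $*$-homomorphism
\[L^\infty(\T^\Z,\nu^{\otimes\Z})\to A^\infty\cap A'.\]
It carries the shift to $\alpha$, and every limit trace restricts to $\nu^{\otimes\Z}$.

Fix $k\geq2$. The classical Rohlin lemma gives a projection $e\in A^\infty\cap A'$ such that the projections $e_j=\alpha^j(e)$, $0\le j<k$, are orthogonal, and $\tau(e_1+\dots+e_{k-1})\ge1-2/k$ for all $\tau\in T_\infty$. After reindexing, the $e_j$ also commute with all translates of $w$. Put $w_0=1$, $w_j=w\alpha(w)\cdots\alpha^{j-1}(w)$, and
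\[v=\sum_{j<k}w_je_j+\Bigl(1-\sum_{j<k}e_j\Bigr).\]
This is a unitary, and it commutes with $A$ if $w$ does. Since $w\alpha(w_j)=w_{j+1}$, we have $e_jw\alpha(v)=e_jv$ for $1\le j<k$. Hence $\un{w\alpha(v)-v}\le2(2/k)^{1/2}$. Another diagonal argument completes the proof.
\end{proof}

\begin{theorem}\label{thm:two}
For a separable unital nuclear $C^*$-algebra $A$ with $T(A)\ne\emptyset$, the following are equivalent.
\begin{enumerate}
\item[\rm(i)] $A$ has uniform property $\Gamma$.
\item[\rm(ii)] For each $\alpha\in\Aut(A)$ there is $\sigma\in\AInn(A)$ such that $\sigma\alpha$ is strongly outer.
\item[\rm(iii)] Some strongly outer automorphism fixes every trace. Moreover, if $\alpha,\beta$ are strongly outer, $\tau\alpha=\tau\beta$ for all $\tau\in T(A)$, and $\varepsilon>0$, then there are $\sigma\in\AInn(A)$ and $W\in U(\cM)$ with
\[\iota\circ\alpha=\Ad W\circ\iota\circ\sigma\beta\sigma^{-1},\qquad\un{W-1}<\varepsilon.\]
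\item[\rm(iv)] For some strongly outer $\alpha$, there are $\gamma\in\WInn(A)$ and an approximately inner $\sigma$ with $\alpha^2=\gamma\sigma\alpha\sigma^{-1}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). Let $\rho$ be the shift on $Q=\bigotimes_\Z M_2$, and let $\tau_Q$ be the trace of $Q$. The automorphism $\alpha\otimes\rho$ is strongly outer, because each non-zero power moves a central sequence of $1\otimes Q$ in every tracial $2$-norm. By (d), identify the completion of $A\otimes Q$ with $\cM$ so that $\tau\otimes\tau_Q$ corresponds to $\tau$. Then $\alpha\otimes\rho$ becomes an automorphism $\theta$ of $\cM$ with $\tau\theta=\tau\alpha$ for all $\tau$. Applying Proposition \ref{prop:ulift} to $\theta\overline\alpha^{-1}$, we get $\theta=\Ad W\circ\overline{\sigma\alpha}$. If $(\sigma\alpha)^k$ were inner in some $\pi_\tau$, so would be $\theta^k$. Hence $\sigma\alpha$ is strongly outer.

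(ii)$\Rightarrow$(i). Take $\alpha=\id$ and apply Lemma \ref{lem:conv}.

(i)$\Rightarrow$(iii). The first assertion follows from (ii) with $\alpha=\id$. For the second, let the semidirect product $\cG=U(\cM)\rtimes\cP$ act on the space of $*$-homomorphisms $A\to\cM$, with the point-$\un\cdot$ topology, by
\[(w,u)\cdot\varphi=\Ad w\circ\overline{\sigma_u}\circ\varphi\circ\sigma_u^{-1}.\]
The orbit of $\iota\alpha$ under $\cG_0=U(\cM)\rtimes\cP_0$ consists of its unitary conjugates. By (c), each of $\iota\alpha$ and $\iota\beta$ lies in the orbit closure of the other.

Suppose that $\Ad w_n\circ\iota\alpha\to\iota\alpha$. Then $(w_n)$ is a unitary of $A^\infty\cap A'$. By Lemma \ref{lem:stab} and (b), there is a norm central self-adjoint $(h_n)$ such that $z_n=w_n\alpha(e^{ih_n})e^{-ih_n}\to1$. By (\ref{eq:path}), $g_n=(z_n,u^{(n)})$ tends to $1$, and $g_n\cdot\iota\alpha=\Ad w_n\circ\iota\alpha$. Thus $\iota\alpha$ is stable, and so is $\iota\beta$. Lemma \ref{lem:int} gives $\iota\alpha=\Ad W\circ\iota\beta'$, where $\beta'=\sigma\beta\sigma^{-1}$ and $\sigma\in\AInn(A)$.

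By Lemma \ref{lem:stab} for $\beta'$ and by (b), there is $v=e^{ih}\in U(A)$ with $\un{W-v\beta'(v^*)}<\varepsilon$. Replace $W$ by $W\beta'(v)v^*$ and $\sigma$ by $\Ad v\circ\sigma$.

(iii)$\Rightarrow$(iv). If $\alpha$ is strongly outer and fixes every trace, the same is true of $\alpha^2$. Apply (iii) to the pair $\alpha^2,\alpha$, and note that an automorphism of $A$ implemented in $\cM$ belongs to $\WInn(A)$.

(iv)$\Rightarrow$(i). The automorphism $\gamma^{-1}\alpha=\sigma\,(\alpha\sigma^{-1}\alpha^{-1})$ is approximately inner. It is also strongly outer, because its $k$-th power lies in $\WInn(A)\alpha^k$. Apply Lemma \ref{lem:conv}.
\end{proof}

\section{Realizing a failure of the conjugacy theorem}
The first simple nuclear $C^*$-algebra without uniform property $\Gamma$ was constructed by Toms \cite{To}, using Schubert calculus. To show that (\ref{eq:S}) can fail, we need such an algebra together with a strongly outer automorphism fixing all traces. We build both from Heisenberg groups.

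For $n\ge1$ put $k_n=4^{n+2}$ and $l_n=2^n$, so that $\delta:=\sum_nl_n/k_n=1/16$. Let $H_n$ be the finite $2$-group generated by the clock and shift matrices on $V_n=\C^{k_n}$. It acts irreducibly, and any two of its elements commute up to a scalar. Let $c_n$ be the clock matrix, and let $s_n$ be the $(k_n/l_n)$-th power of the shift. Then
\[s_nc_ns_n^*=\zeta_nc_n,\qquad hs_nh^{-1}=\chi_n(h)s_n\quad(h\in H_n).\]
Here $\zeta_n$ is a primitive $l_n$-th root of unity, and $\chi_n$ is a character with $\chi_n^{l_n}=1$.

Put $G_n=H_1\times\dots\times H_n$. Let $U_n$ be the space of traceless operators on $V_1\otimes\dots\otimes V_n$, regarded as a real representation of $G_n$ by conjugation. Let $G_0$ be trivial and $U_0=0$. By Schur's lemma, $U_n^{H_n}=U_{n-1}$.

For a finite group $G$, a finite $G$-complex $Z$ and a real representation $U$, let $\pi_G^U(Z)$ be the group of stable based $G$-maps $Z_+\to S^U$. It is a module over the Burnside ring, whose augmentation ideal we denote by $I$. Let $EG^{(m)}$ be the $m$-skeleton of a model of $EG$ with finite skeleta. The Segal conjecture, proved by Carlsson \cite{Ca}, says in the form of \cite{AHJM} that the projections induce an isomorphism of pro-groups
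\begin{equation}\label{eq:segal}
\{\pi_G^U(Z)/I^m\pi_G^U(Z)\}_m\cong\{\pi_G^U(Z\times EG^{(m)})\}_m.
\end{equation}
The idea of deriving Borsuk--Ulam theorems for $p$-groups from it appears in \cite{Ba}. We need a version compatible with a tower of groups.

\begin{lemma}\label{lem:BU}
There are finite free $G_n$-complexes $Z_n$ and equivariant surjections $Z_n\to Z_{n-1}$ such that every $G_n$-equivariant map $Z_n\to U_n$ has a zero.
\end{lemma}
\begin{proof}
Let $e(U,Z)\in\pi_G^U(Z)$ be the class of the map sending $Z$ to $0\in S^U$. If $f:Z\to U$ is equivariant and has no zero, then $tf$, $t\in[0,\infty]$, is a null-homotopy of this map. So it suffices to arrange that $e(U_n,Z_n)$ is not divisible by $2$. For $n=0$ let $Z_0$ be a point; the class is then $1\in\Z$.

Given $Z_{n-1}$, let $G=G_n$ act on it with $H_n$ acting trivially, and put $L=\pi_G^{U_n}(Z_{n-1})$. Restriction to $H_n$-fixed points is a homomorphism $L\to\pi_{G_{n-1}}^{U_{n-1}}(Z_{n-1})$ which sends $e(U_n,Z_{n-1})$ to $e(U_{n-1},Z_{n-1})$. Hence $e(U_n,Z_{n-1})\notin2L$.

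Since $G$ is a $2$-group, all marks of an element of $I$ are even. Every system of marks divisible by $|G|$ comes from the Burnside ring. So $I^mL\subset2L$ for large $m$. Tensoring (\ref{eq:segal}) with $\Z/2$, we see that
\[L/2L\longrightarrow\pi_G^{U_n}(Z_{n-1}\times EG^{(m)})\otimes\Z/2\]
is injective for large $m$. Take $Z_n=Z_{n-1}\times EG^{(m)}$.
\end{proof}

Simplicity is obtained below by adding point evaluations of small trace, as in Goodearl's construction \cite{Go}.

\begin{theorem}\label{thm:three}
There are a simple unital AH algebra $A$ and a strongly outer $\alpha\in\Aut(A)$ fixing every tracial state, with the following properties.
\begin{enumerate}
\item[\rm(i)] No approximately inner automorphism of $A$ is strongly outer.
\item[\rm(ii)] There are no $\gamma\in\WInn(A)$ and approximately inner $\sigma$ with $\alpha^2=\gamma\sigma\alpha\sigma^{-1}$.
\end{enumerate}
\end{theorem}
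\begin{proof}
\emph{The construction.} The character $\psi_n=\chi_1\cdots\chi_n$ of $G_n$ takes values in the group of $l_n$-th roots of unity. Let $R_n$ be the $\ell^2$-space of that group. Define
\[r_n\delta_\lambda=\lambda\delta_\lambda,\qquad g\delta_\lambda=\delta_{\lambda\psi_n(g)^{-1}}\quad(g\in G_n),\]
so that $gr_ng^{-1}=\psi_n(g)r_n$. Starting from $W_0=\C$ and $t_0=1$, put
\[W_n=(W_{n-1}\otimes V_n)\oplus(W_{n-1}\otimes R_n),\qquad t_n=(t_{n-1}\otimes s_n)\oplus(t_{n-1}\otimes r_n).\]
We let $G_n$ act on the first summand by the tensor product representation, and on the second through $R_n$ alone. By induction, $gt_ng^{-1}=\psi_n(g)t_n$. Let
\[A_n=\{f\in C(Z_n,B(W_n)):f(gz)=gf(z)g^{-1}\text{ for }g\in G_n\}.\]
This is the endomorphism algebra of a vector bundle over $Z_n/G_n$.

Choose points $z_n\in Z_n$ so that, for each $m$, the images of the $z_n$ with $n\ge m$ are dense in $Z_m$. Define injective maps $\varphi_n:A_{n-1}\to A_n$ by
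\[\varphi_n(f)(z)=(f(z')\otimes1)\oplus(f(z_{n-1})\otimes1),\]
where $z'$ is the image of $z$ in $Z_{n-1}$. Let $A$ be the inductive limit. By the choice of the $z_n$, each non-zero element of $A_m$ becomes nowhere zero, hence full, at a later stage. So $A$ is simple.

Pointwise conjugation by $t_n$ is an automorphism of $A_n$. These automorphisms are compatible with the $\varphi_n$, so they define $\alpha\in\Aut(A)$. Every trace on $A_n$ is an integral of the normalized traces $f\mapsto\tr f(z)$. Hence $\alpha$ fixes every trace of $A$.

\emph{Strong outerness.} Fix $\tau\in T(A)$ and $k\ne0$. For large $n$ we have $\zeta_n^k\ne1$, so there is an integer $a_n$ with $\zeta_n^{ka_n}=-1$. Let $x_n$ be the equivariant Borel function on $Z_n$ which equals $(1\otimes c_n^{a_n})\oplus0$ on a Borel fundamental domain. Each of its values is a multiple of this matrix by a scalar of modulus one. It defines a contraction in $\pi_\tau(A)''$ which commutes with $\pi_\tau(A_{n-1})$, and
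\[\|x_n\|_{2,\tau}^2=\frac{k_n}{k_n+l_n}\ge\frac12,\qquad\overline\alpha^k(x_n)=-x_n.\]
Thus $\overline\alpha^k$ acts non-trivially on a central sequence, so it is not inner.

\emph{Traces of unitaries.} Let $u\in U(A_n)$, and let $p$ be the projection onto the invariant summand $V_1\otimes\dots\otimes V_n$ of $W_n$. Then
\[\tr p=\prod_{j\le n}\frac{k_j}{k_j+l_j}\ge1-\delta.\]
Apply Lemma \ref{lem:BU} to the traceless part of $pu(\cdot)p$. We find $z\in Z_n$ and $\lambda\in\C$ with $pu(z)p=\lambda p$. From $p=|\lambda|^2p+pu(z)^*(1-p)u(z)p$ we get
\[|\lambda|\tr p\ge|\lambda|^2\tr p\ge1-2\delta,\quad\text{and so}\quad|\tr u(z)|\ge1-3\delta.\]
For $m>n$, the value of $u$ at a point of $Z_m$ above $z$ contains a multiple of $u(z)$ as a direct summand of relative size at least $1-\delta$. Its normalized trace therefore has modulus at least $(1-\delta)(1-3\delta)-\delta\ge1-5\delta$. Letting $m\to\infty$ and taking a weak$^*$ limit, we obtain $\tau\in T(A)$ with $|\tau(u)|\ge11/16$. Since $\bigcup_nU(A_n)$ is dense in $U(A)$,
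\[\sup_{\tau\in T(A)}|\tau(u)|\ge11/16\qquad\text{for every }u\in U(A).\]

Lemma \ref{lem:conv} now gives (i). So condition (ii) of Theorem \ref{thm:two} fails for $A$. Hence condition (iv) of that theorem fails too, which gives (ii).
\end{proof}

\end{document}
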